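# The Exact Power of Timers, Rankings and Temporal Prophecy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Temporal properties of infinite-state systems modeled in first-order logic are proved in two ways: by a reduction to safety with temporal prophecy, or by a reduction to termination with timers and implicit rankings. We determine exactly what each method proves when ghost variables are allowed and verification conditions are first-order entailments. Implicit rankings prove termination precisely when $\Sigma_2$-induction over time does. Without the domain-lexicographic constructor they match $\Sigma_1$-induction. The reduction to safety with temporal prophecy proves precisely the properties that Peano arithmetic proves, and is strictly stronger. Timers for formulas outside the property close the gap, after which one counter suffices as a ranking. If ghost relations may be computed from prophecies, the power rises to exactly $\mathsf{ACA}_0^+$. Short programs separate the four levels. In particular, the Hydra game defeats the reduction to safety for every choice of prophecy.

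## 1 Introduction

A line of recent work [1–6] verifies liveness of protocols and programs by modeling them in first-order logic and passing the proof obligations to an SMT solver. Properties are written in first-order linear temporal logic (FO-LTL). Validity in this logic is not recursively enumerable [7], so every such method misses some true properties.

Two kinds of method are in use. The liveness-to-safety reduction [4] asks for an invariant that excludes lassos in a finite abstraction, and it is strengthened by temporal prophecy [5,6]. Ranking methods [2,3] ask for a well-founded measure. Lotan, Elad, Padon and Shoham [1] made rankings applicable to all of FO-LTL. They reduce each property to termination using *timers*, and extend the constructors of *implicit rankings* to infinite domains. The two kinds have been compared on examples. To our knowledge, it was not known which is stronger, or which liveness arguments can be carried out in either.

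We answer both questions exactly. Following Abadi [7], we make time an explicit variable and ask how much induction a property needs. Each method corresponds to a standard theory.

| Method | Proves exactly what follows by | Cannot prove |
|---|---|---|
| Rankings without DomLex | $\Sigma_1$-induction | LexArray |
| Rankings with all constructors of [1] | $\Sigma_2$-induction | ForkArray |
| Rankings with additional timers | Peano arithmetic | Hydra |
| Liveness-to-safety with temporal prophecy | Peano arithmetic | Hydra |
| Ghost relations that read prophecies | $\mathsf{ACA}_0^+$ | |

The main difficulty is completeness. A proof by induction sees the whole trace and nests inductions freely. A ranking proof sees two consecutive states and uses well-foundedness once. We bridge this in two ways. Without prophecy, ghost code guesses the facts about the future that the proof needs and retracts wrong guesses. An ordinal bounds the retractions, and the constructors express it exactly up to $\Sigma_2$-induction. With prophecy, the whole trace becomes definable in a single state, and all the inductions merge into one invariant.

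Our completeness results use ghost state, over a background of numbers and finite sequences that needs no induction axioms. The negative results hold with or without ghost state. We do not characterize proofs that use none.

**Contributions.**

- We show that implicit rankings capture $\Sigma_2$-induction, and that their DomLex-free fragment captures $\Sigma_1$-induction (Theorem 1).
- We show that timers with prophecy, the liveness-to-safety reduction with prophecy, and Peano arithmetic prove the same FO-LTL properties (Theorem 2). We also determine the precision of the reduction itself, independently of how safety is proved (Theorem 3).
- We show that ghost relations computed from prophecies give exactly $\mathsf{ACA}_0^+$ (Theorem 4).
- We separate all four levels by explicit programs (Theorem 5 and Corollary 1).

Section 2 presents the examples and Section 3 the methods. Section 4 treats rankings, Section 5 prophecy, and Section 6 the separations. Section 7 discusses related work and concludes. Proofs are in Appendix A.

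## 2 Running Example

*LexArray*, taken from [1], holds an array $c$ of natural numbers of arbitrary length $n$. A step picks $i$ with $c[i]>0$ and decrements $c[i]$. If $i>0$, it also writes an arbitrary number to $c[i-1]$. Every step decreases the ordinal
$$o(c)=\omega^{n-1}c[n-1]+\dots+\omega\, c[1]+c[0],$$
and the domain-lexicographic constructor DomLex expresses this decrease.

*ForkArray* adds a fork instruction. It holds a finite pool of such arrays. A step either removes an all-zero array, or applies a LexArray step to one array and replaces it by any positive number of copies of the result. Every step decreases the natural sum $W=\bigoplus_c\omega^{o(c)}$.

One might hope to express $W$ by nesting DomLex. This cannot work. Nesting only multiplies exponents, so each composition of constructors is bounded by some $\omega^{\omega^m}$. ForkArray needs all ordinals below $\omega^{\omega^\omega}$.

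Prophecy gives a different proof. Add a clock $\mathit{now}$, and for each time $u$ predict the state at which $\mathit{now}=u$. The current state then describes the entire trace. Finitely many ordinary inductions show that $W$ cannot decrease forever. So if the described trace is infinite, one of these inductions fails at some number $N$. An invariant shows that none fails at a number the clock has reached. Hence $N-\mathit{now}$ is a ranking.

Our last example is the *Hydra* game [14]. Its state is a finite rooted tree, and a step removes a leaf other than the root. If the leaf has a grandparent, any number of copies of the parent's remaining subtree are attached to the grandparent. Prophecy alone does not suffice for this game.

## 3 Preliminaries

**Background Theory.** We use many-sorted first-order logic with equality. There is a sort $\mathsf{nat}$ for $\mathbb N$ and a sort for timer values $\mathbb N\cup\{\infty\}$. There are uninterpreted data sorts, some of which may be declared finite. Every sort $S$ has a sort $S^*$ of finite sequences. The *basic axioms* are:

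- the axioms of a discretely ordered semiring, and the defining equations of the primitive recursive functions, on $\mathsf{nat}$;
- finitely many axioms describing the timer sort as a copy of $\mathsf{nat}$ with a top element;
- the equations for length and lookup on empty and appended sequences;
- for each finite sort, the statement that some sequence lists all its elements.

All these symbols are immutable. Throughout, $B$ is any set of sentences about them that contains the basic axioms and is true in the intended semantics. We write PA for Peano arithmetic on $\mathsf{nat}$, with the primitive recursive function symbols.

**Ordinals.** Put $\omega_1=\omega$ and $\omega_{k+1}=\omega^{\omega_k}$. Their supremum is $\varepsilon_0$. Ordinals below $\varepsilon_0$ are coded by numbers through Cantor normal form, so that every number occurring in a normal form is at most its code. We write $\prec$ for the order on codes, $\prec_\alpha$ for its restriction below $\alpha$, and $\oplus$ for the natural sum.

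**Transition Systems and Timers.** A system $P=(\Sigma,\iota,\tau)$ has a finite set of state symbols, an initial formula and a transition formula. State axioms are conjoined to $\iota$ and $\tau$. The system *terminates* if it has no infinite trace in the intended semantics.

The timer $t_\psi(\vec x)$ of an FO-LTL formula $\psi(\vec x)$ predicts the number of steps until $\psi$ holds. By the axioms of [1, Definition 1], a positive finite timer decreases by one and an infinite timer stays infinite. For a first-order $\psi$, the timer is zero exactly when $\psi$ holds. Further axioms handle the temporal operators. We use two facts [1, Lemmas 1 and 2 and their proofs].

- **(T1)** Along an infinite trace that satisfies the timer axioms, $t_\psi=0$ exactly where $\psi$ holds.
- **(T2)** Any infinite sequence of states satisfies the timer axioms if $t_\psi$ is taken to be the distance to the next position where $\psi$ holds.

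The system $T\times T_{\neg\varphi}$ adds to $T$ the timers for the subformulas of $\neg\varphi$ and the initial condition $t_{\neg\varphi}=0$. It terminates if and only if $T\models\varphi$.

**Implicit Rankings.** An implicit ranking $R$ consists of two-state formulas $R_>$ and $R_\ge$ and a state formula $R_{\min}$, possibly with parameters. The constructors of [1] are listed below. The formula $\mathrm{ord}(\ell)$ says that $\ell$ is a strict partial order and is the same in both states.

| Constructor | Decrease | No increase | Minimal |
|---|---|---|---|
| $\mathrm{Bin}(\chi)$ | $\chi\wedge\neg\chi'$ | $\chi'\to\chi$ | $\neg\chi$ |
| $\mathrm{Pos}(t,\ell)$ | $\mathrm{ord}(\ell)\wedge\ell(t',t)$ | $\mathrm{ord}(\ell)\wedge(\ell(t',t)\vee t'=t)$ | $\forall y\,\neg\ell(y,t)$ |
| $\mathrm{Cond}(R,\chi)$ | $\chi\wedge(\neg\chi'\vee R_>)$ | $\neg\chi'\vee(\chi\wedge R_\ge)$ | $\neg\chi$ |
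| $\mathrm{PW}(R^1,\dots,R^m)$ | no increase, and some $R^i_>$ | all $R^i_\ge$ | all $R^i_{\min}$ |
| $\mathrm{Lex}(R^1,\dots,R^m)$ | some $R^i_>$, with $R^j_\ge$ for all $j<i$ | decrease, or all $R^i_\ge$ | all $R^i_{\min}$ |
| $\mathrm{DomPW}(R,\vec y)$ | no increase, and $\exists\vec y\,R_>$ | $\forall\vec y\,R_\ge$ | $\forall\vec y\,R_{\min}$ |
| $\mathrm{DomLex}(R,y,\ell)$ | no increase, and $\exists y\,R_>$ | $\mathrm{ord}(\ell)\wedge\forall y\,(R_\ge(y)\vee\exists z\,(\ell(y,z)\wedge R_>(z)))$ | $\forall y\,R_{\min}$ |

The constructor DomPerm is like DomPW, but compares the two states along a product of a fixed number of disjoint transpositions.

The soundness conditions are discharged as in [1].

- Each order $\ell$ must be well-founded by the intended semantics. Here this means that it is *standard*: the order on $\mathsf{nat}$, the order on timers, or an order on a finite sort.
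- Each domain constructor must have finitely many non-minimal indices, for every value of the other parameters. Either the index sorts are finite, or the non-minimal indices lie in a definable *inductively finite* set. Such a set starts with at most a fixed number of elements and gains at most that many per step.

A *ranking proof* is a closed ranking $R$ and a first-order invariant $\theta$ such that $B$ entails $\iota\to\theta$, $\ \theta\wedge\tau\to\theta'\wedge R_>$, and the verification conditions for finiteness.

**Auxiliary State.** A system can be extended by three kinds of step.

1. A *recording step* adds a clock $\mathit{now}$, which starts at $0$ and is incremented by each transition. For chosen state symbols $a$ it adds a *log* $\hat a$, where $\hat a(u,\vec x)$ is the value of $a(\vec x)$ at time $\min(u,\mathit{now})$. Initially every entry equals $a$. A transition keeps the entries with $u\le\mathit{now}$ and sets the others to $a'$.
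2. A *register step* adds constants $\vec g$. They satisfy $\exists\vec x\,\chi_0(\vec x)\to\chi_0(\vec g)$ initially and $\exists\vec x\,\chi(\vec x)\to\chi(\vec g\,')$ in each transition. Here $\chi_0$ is over the old symbols, and $\chi$ may also use their primed copies and $\vec g$.
3. A *prophecy step* adds timers for finitely many FO-LTL formulas and their subformulas, with no initial condition. In [1] this amounts to adding tautologies to the property.

A *ghost extension* uses finitely many steps of the first two kinds. A *ghost proof* of $P$ is a ranking proof of a ghost extension of $P$. A *prophecy proof* may use all three kinds, in any order.

When all symbols are logged, the following invariant $\mathrm{Log}$ is inductive: entry $0$ satisfies $\iota$, entries $u$ and $u+1$ satisfy $\tau$ for all $u<\mathit{now}$, and entry $\mathit{now}$ is the current state.

**Liveness to Safety.** We recall the method of [5], applied to a ghost extension of $T$ with a clock. The user chooses a finite set of FO-LTL formulas that contains $\varphi$ and is closed under subformulas, with $\lozenge$ read as $\neg\square\neg$.

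Each $\square\psi(\vec x)$ in the set gets a relation $r(\vec x)$. Replacing the temporal formulas by these relations turns $\psi$ into a first-order formula $\psi^\circ$. Transitions satisfy $r\leftrightarrow\psi^\circ\wedge r'$, and $r\vee\neg\psi^\circ$ is a fairness constraint. Initial states satisfy $\neg\varphi^\circ$. The user may add immutable *witnesses* $\vec c$ with $\exists\vec x\,\psi^\circ(\vec x)\to\psi^\circ(\vec c)$ initially.

We fix two conventions. First, every state satisfies $r\to\psi^\circ$, which is automatic for states with a successor. Second, the reduction treats all sorts as uninterpreted, so we express that $\mathsf{nat}$ is standard by the additional fairness constraint $n<\mathit{now}$.

The *footprint* at time $i$ is the set of values that constants have taken up to time $i$. A segment $[i,j]$ is *fair* if each constraint holds somewhere in it, for each tuple from the footprint at $i$. An *abstract lasso* consists of fair segments $[0,i]$ and $[j,k]$, with $i\le j<k$, such that states $j$ and $k$ agree on the footprint at $i$.

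A monitor detects such lassos. It passes through the modes *waiting*, *frozen* and *saved*, and tracks the tuples that are still *pending* in the current segment. It can leave *waiting*, or report an error in *saved*, only when no tuple is pending.

An *L2S proof* is a first-order invariant, inductive over $B$, that excludes the error. More generously, the reduction *succeeds* if, for some finite part of $B$, no abstract lasso satisfies that part. This second notion corresponds to provability in [5].

## 4 Rankings

Section 4.1 defines the theories and states the characterization of rankings. Sections 4.2 and 4.3 give its two directions.

### 4.1 Induction over Time

Give every state symbol an extra argument of sort $\mathsf{nat}$, its *time argument*. Write $\psi[h]$ for the statement that $\psi$ holds at time $h$, so that $(\square\psi)[h]$ is $\forall u\ge h\ \psi[u]$. Write $\tau[h,h']$ for the transition formula between times $h$ and $h'$.

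**Definition 1.** A formula is *local* if each of its time arguments has the form $h$ or $\min(u,h)$, where $h$ is a free variable of the formula. A $\Sigma_k$ formula is a local formula preceded by $k$ alternating blocks of quantifiers, the first existential. Blocks may be empty and may range over any sorts. $\Pi_k$ formulas are dual.

A local formula describes a finite prefix of the trace, with any quantifier complexity. This is the appropriate base class, because invariants are arbitrary first-order formulas.

**Definition 2.** The theory $I\Sigma_k(P)$ consists of $B$, the *trace axioms* $\iota[0]$ and $\forall h\,\tau[h,h+1]$, and $\Sigma_k$-induction. We take induction in the form of the least number principle: every nonempty $\Sigma_k$-definable set of numbers, with parameters, has a least element. The theory $\mathrm{PA}(P)$ is the union over all $k$.

These theories assert that an infinite trace exists. A refutation of one of them is therefore a proof of termination. Every formula is equivalent to a $\Sigma_k$ formula for some $k$, so $\mathrm{PA}(P)$ has full induction.

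A ranking has *level 2* if it is built as in Section 3, and *level 1* if moreover it avoids DomLex. Level 1 includes the relational rankings of [3]. For $k\ge3$, *level $k$* also allows $\mathrm{Pos}(t,\prec_\alpha)$ with $\alpha<\omega_{k+1}$.

**Theorem 1.** *For every system $P$ and every $k\ge1$, $P$ has a ghost proof of level $k$ if and only if $I\Sigma_k(P)$ is inconsistent.*

Taking $P=T\times T_{\neg\varphi}$ and $k=2$ characterizes the method of [1] with ghost state.

### 4.2 From Rankings to Induction

We first make implicit rankings explicit.

**Lemma 1.** *For every ranking $R$ of level $k$ there are $\gamma<\omega_k$ and an ordinal value $\|R\|<\omega^\gamma$, first-order definable from the state and the parameters, with the following property. In states that satisfy the finiteness conditions, $R_>$ implies that the value decreases, $R_\ge$ that it does not increase, and $R_{\min}$ that it is $0$.*

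*This holds in the intended semantics. It is also provable from $B$ and induction for two-state formulas, if "finite" is read as "listed by a sequence".*

The next lemma is Gentzen's argument [9], in our language.

**Lemma 2.** *For $\alpha<\omega_{k+1}$, $I\Sigma_k(P)$ proves that every nonempty $\Sigma_1$-definable set of ordinals below $\alpha$ has a least element.*

The values that a ranking takes along a trace form such a set, and it has no least element. This gives one direction of Theorem 1.

### 4.3 From Induction to Rankings

The converse has three stages. We turn the trace into a stream of numbers, bound that stream by an ordinal, and express the bound with constructors.

A *specification* $\Psi$ is a finite set of quantifier-free arithmetic formulas with an extra unary function symbol $f$. Read a finite sequence $\sigma$ of numbers as a partial interpretation of $f$. A numerical instance of a formula has a truth value *under* $\sigma$ if all arguments of $f$ met in its evaluation are below $|\sigma|$.

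Call $\sigma$ *consistent* if no instance of $\Psi$ is false under it. Prefixes of consistent sequences are consistent. The theory $A_k(\Psi)$ consists of the universal closures of $\Psi$ and of the quantifier-free theorems of PA, together with the least number principle for $\Sigma_k$ formulas with $f$.

The first stage is a Henkin construction, carried out by ghost code while the system runs.

**Lemma 3.** *If $I\Sigma_k(P)$ is inconsistent, then so is $A_k(\Psi)$ for a specification $\Psi$ with the following property. Some ghost extension of $P$ has a register $\sigma$, extended by one entry in each transition, and an invariant, inductive over $B+\mathrm{PA}$, which implies that $\sigma$ is consistent and $|\sigma|=\mathit{now}$.*

The second stage is pure arithmetic.

**Definition 3.** Let $C(\sigma,\beta)$ be an arithmetic formula. A *deadline* for $(\sigma,\beta)$ is a number $N\ge|\sigma|$ such that every consistent extension $\rho$ of $\sigma$ of length $N$ satisfies $C(\rho,\beta')$ for some $\beta'\prec\beta$. The specification is *$\alpha$-bounded* if, for some $C$, PA proves that

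1. $C(\langle\rangle,\beta)$ holds for some $\beta\prec\alpha$, and
2. every pair that satisfies $C$ has a deadline.

**Lemma 4.** *If $A_k(\Psi)$ is inconsistent, then $\Psi$ is $\alpha$-bounded for some $\alpha<\omega_{k+1}$.*

This is a form of a classical result of ordinal analysis (see Section 7). We include a direct proof of the form we need.

The third stage must respect the finiteness conditions, which allow only boundedly many new indices per step. It must also remove the arithmetic induction that the earlier stages left in the verification conditions.

**Lemma 5.** *Suppose that $\Psi$ has the property in Lemma 3 and is $\alpha$-bounded for some $\alpha<\omega_{k+1}$. Then $P$ has a ghost proof of level $k$.*

## 5 Prophecy

We compare the two methods with prophecy in Section 5.1, study the liveness-to-safety reduction on its own in Section 5.2, and go beyond both in Section 5.3.

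### 5.1 Timers and Tableaux

Logs describe the past of a trace and prophecies describe its future. Together they give a *snapshot*: state formulas that describe the entire trace and never change. With a snapshot, a proof by induction can be replayed as in Section 2.

For the liveness-to-safety reduction there is a complication. Tableau relations may lie, and only fairness exposes a lie. We show that each kind of lie is permanent once told, so that the two fair segments of an abstract lasso suffice to expose it.

**Theorem 2.** *For every system $T$ and FO-LTL property $\varphi$, the following are equivalent.*

1. *$\mathrm{PA}(T)$ proves $\varphi[0]$.*
2. *$T\times T_{\neg\varphi}$ has a prophecy proof.*
3. *It has a prophecy proof with one prophecy step, whose ranking is a single register of sort $\mathsf{nat}$.*
4. *It has a ghost proof of some level $k$.*
5. *$T$ and $\varphi$ have an L2S proof.*

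Thus prophecy and ordinals are interchangeable. Item 3 says that prophecy makes all complex rankings unnecessary. Item 4 says that ordinals below $\varepsilon_0$ make additional prophecy unnecessary.

### 5.2 The Precision of the Reduction

A failed L2S proof might be blamed on the invariant, or on the reduction. The next theorem shows exactly what is gained by an oracle for safety.

**Theorem 3.** *The liveness-to-safety reduction succeeds for $T$ and $\varphi$, for some choice of ghost extension, prophecy formulas and witnesses, if and only if $\varphi[0]$ follows from $\mathrm{PA}(T)$ and the true $\Pi_2$ sentences of arithmetic.*

### 5.3 Ghost Relations

A *relational step* adds a relation $H$, defined initially by a formula over the old symbols and updated by $H'(\vec x)\leftrightarrow\chi(\vec x)$. The formula $\chi$ may use the old symbols, their primed copies, and $H$. An *unrestricted proof* is a ranking proof after any sequence of steps of the four kinds. In particular, relations may be computed from prophecies, and further prophecies may refer to them.

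Recall that $\mathsf{ACA}_0$ is second-order arithmetic with arithmetical comprehension [15]. The theory $\mathsf{ACA}_0^+$ adds that every set has an $\omega$-th Turing jump. Equivalently, every arithmetical operator can be iterated along $\mathbb N$.

**Theorem 4.** *Let $B$ consist of the basic axioms, and suppose that $T$ and $\varphi$ do not mention sequence sorts. Let $V$ be the statement that every countable infinite trace of $T$ satisfies $\varphi$.*

1. *$T\times T_{\neg\varphi}$ has a prophecy proof if and only if $\mathsf{ACA}_0$ proves $V$.*
2. *It has an unrestricted proof if and only if $\mathsf{ACA}_0^+$ proves $V$.*

The first part restates Theorem 2 without reference to the theories of Definition 2.

## 6 Separations

The *height* of a terminating system is the least $\alpha$ such that, on every domain, its reachable states can be mapped to ordinals below $\alpha$ so that every transition decreases the ordinal.

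We want bounds that no instrumentation can evade. Say that a system $P^+$ over a larger signature *simulates* $P$ if some set $Z$ of its states has two properties. Every initial state of $P$ expands to an initial state in $Z$. Every transition of $P$ from the reduct of a state in $Z$ lifts to a transition from that state into $Z$. This covers arbitrary history variables, and the timers of the property $\mathit{false}$, which expresses termination.

**Theorem 5.** *Let $P^+$ simulate $P$.*

1. *If $P^+$ has a ranking of level $k$ whose verification and soundness conditions are true in the intended semantics, then $P$ has height below $\omega_{k+1}$.*
2. *If $P^+$ has a prophecy proof, or the liveness-to-safety reduction succeeds for its termination, then $P$ has height below $\varepsilon_0$.*

**Corollary 1.** *LexArray, ForkArray and Hydra have heights $\omega^\omega$, $\omega^{\omega^\omega}$ and $\varepsilon_0$. Moreover:*

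1. *LexArray has a ghost proof of level 2, but none of level 1.*
2. *ForkArray has an L2S proof and a prophecy proof, but no ghost proof of level 2.*
3. *Hydra has an unrestricted proof, but no prophecy proof. The liveness-to-safety reduction admits an abstract lasso for it under every choice of history variables, prophecy formulas and witnesses.*

The negative claims depend only on heights, so they do not depend on how the programs are encoded.

## 7 Related Work

Relative completeness theorems for dynamic and temporal logic [18,19] assume an oracle for the assertion language and an encoding of finite sequences. We also assume sequences. However, our verification conditions are ordinary first-order entailments, and the rankings come from a fixed set of constructors.

The closest earlier result is Abadi's [7]. He showed that a temporal proof system with rules for defining auxiliary predicates is as powerful as Peano arithmetic, and Sain [8] showed that clocks are needed in results of this kind. We take from Abadi the comparison with arithmetic over explicit time and the use of a clock to name time points. His systems allow arbitrary derivations with temporal induction. The methods studied here allow one invariant and one ranking or lasso check.

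Padon et al. [5] prove that temporal prophecy strictly strengthens their reduction and yields closure under first-order reasoning. Hoenicke et al. [6] study its power further, and their Ackermann example is among the benchmarks of [1]. Theorems 2 and 3 identify the entire class of provable properties in the presence of ghost state. Theorem 1 does the same for the rankings of [1,2].

Our arithmetic tools are classical. Lemma 2 is due to Gentzen [9]. Embeddings of provably well-founded relations into ordinals below $\varepsilon_0$ go back to Gentzen and Takeuti; see Arai [12]. The proof of Lemma 4 follows the substitution method of Hilbert and Ackermann [10], in the spirit of update procedures and learning [11,20]. Its inductive step uses the connection between the Turing jump and ordinal exponentiation studied in [13]. Theorem 3 uses the partial truth definitions of [21].

Other termination methods have been analyzed in reverse mathematics, including transition invariants [16] and size-change termination, whose soundness is equivalent to the well-foundedness of $\omega^{\omega^\omega}$ [17]. Those works measure the strength of a soundness theorem or the length of runs.

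Our results say where a failed proof attempt can be repaired. Within Peano arithmetic, ghost state and one prophecy step always suffice. Beyond it, with the same background theory, further prophecy does not help, while relations computed from prophecies can. The power of the methods with no ghost state remains open.

## A Proofs

### Proof of Lemma 1

For each order $\ell$ define $g$ as follows. On $\mathsf{nat}$ and on timers, $g(y)=y$, with $g(\infty)=\omega$. On a finite sort, $g(y)$ is the number of $\ell$-predecessors of $y$. For $\prec_\alpha$, $g(y)$ is the ordinal coded by $y$ if it is below $\alpha$, and $0$ otherwise. When $\mathrm{ord}(\ell)$ holds, $g$ is the same in both states and strictly increasing along $\ell$. It is $0$ on minimal elements.

Put $\|\mathrm{Pos}(t,\ell)\|=g(t)$. Let $\|\mathrm{Bin}(\chi)\|$ be $1$ if $\chi$ holds and $0$ otherwise. For the other constructors, let $\omega^\gamma$ with $\gamma\ge1$ bound the values of the arguments, and put
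$$
\begin{aligned}
\|\mathrm{Cond}(R,\chi)\|&=1+\|R\|\ \text{ if }\chi,\text{ and }0\text{ otherwise},\\
\|\mathrm{PW}(R^1,\dots,R^m)\|&=\textstyle\bigoplus_i\|R^i\|,\\
\|\mathrm{Lex}(R^1,\dots,R^m)\|&=\textstyle\bigoplus_i\omega^{\gamma\cdot(m-i)}\cdot\|R^i\|,\\
\|\mathrm{DomPW}(R,\vec y)\|=\|\mathrm{DomPerm}(R,\vec y)\|&=\textstyle\bigoplus_{\vec y}\|R\|(\vec y),\\
\|\mathrm{DomLex}(R,y,\ell)\|&=\textstyle\bigoplus_y\omega^{\gamma\cdot g(y)}\cdot\|R\|(y).
\end{aligned}
$$
Minimal indices contribute $0$, so the sums are finite. The natural sum is commutative and strictly increasing in each argument, and it preserves the bound $\omega^\gamma$. This settles every case except DomLex.

Suppose that the no-increase formula of DomLex holds and some $\|R\|(y)$ changes. Let $G$ be the largest $g(y)$ among the finitely many indices whose value changes. No value with $g(y)=G$ increases, since that would require a decrease at some $z$ with $g(z)>G$. So the contribution of the indices with $g(y)=G$ decreases. Higher contributions are unchanged, and the lower ones total less than $\omega^{\gamma\cdot G}$. Hence the sum decreases. The decrease formula guarantees that some value does change.

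Lex replaces $\gamma$ by $\gamma\cdot m$, and DomLex replaces it by $\gamma\cdot(\omega+1)$. The first operation preserves $\gamma<\omega_k$ for all $k\ge1$, and the second for $k\ge2$.

Finally, sums and cardinalities are definable using repetition-free sequences that list the indices. The facts used about them follow by induction on these sequences. ∎

### Proof of Lemma 2

Let $\mathrm{TI}(j,\alpha)$ be transfinite induction below $\alpha$ for $\Pi_j$ formulas. It is equivalent to the existence of least elements in nonempty $\Sigma_j$ sets of ordinals below $\alpha$. We obtain $\mathrm{TI}(k,\omega^m)$ by minimizing the $m$ coefficients in turn.

For $1\le j<k$, $\mathrm{TI}(j+1,\alpha+1)$ implies $\mathrm{TI}(j,\omega^\alpha)$. To see this, let $D$ be a progressive $\Pi_j$ formula, and let $D^*(\gamma)$ be the $\Pi_{j+1}$ formula
$$\forall\xi\,\big(\forall\eta\prec\xi\ D(\eta)\ \to\ \forall\eta\prec\xi+\omega^\gamma\ D(\eta)\big).$$
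Then $D^*$ is progressive. For $\gamma=0$ this is the progressiveness of $D$. For $\gamma>0$, each $\eta\prec\xi+\omega^\gamma$ lies below $\xi+\omega^{\gamma'}\cdot n$ for some $\gamma'\prec\gamma$ and $n$, and $\Pi_j$-induction on $n$ applies. So $D^*(\alpha)$ holds, and we take $\xi=0$.

After $k-1$ such steps we have $\mathrm{TI}(1,\alpha)$ for arbitrarily large $\alpha<\omega_{k+1}$. ∎

### Proof of Lemma 3

Fix a refutation and put it in relational form. Replace each function symbol, other than the primitive recursive ones, by its graph. Treat equality on sorts other than $\mathsf{nat}$ as a relation symbol. This adds graph and equality axioms, and local formulas remain local. Use only $\neg$, $\wedge$ and $\exists$.

Each axiom used, other than induction, is the universal closure of a local formula. For example, $\iota[0]$ is the closure of $h=0\to\iota[h]$. Let $\Theta$ be the set of these local formulas. Let $\Phi$ be the closure under subformulas of $\Theta$, of the local matrices in the induction axioms, and of one atom $r(\vec x)$ with distinct variables for each non-arithmetic relation $r$. All members of $\Phi$ are local.

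*The specification.* A *query* is a formula $\psi\in\Phi$ with an assignment $v$ of numbers to its free variables. For a variable of sort $\mathsf{nat}$ the number stands for itself. For other sorts it is a *name*. Code queries injectively and primitive recursively, so that the code $q(\psi,v)$ exceeds all values of $v$. Write $[\psi](v)$ for $f(q(\psi,v))\neq0$. Let $\Psi$ consist of the following formulas.

- $[\psi](v)\leftrightarrow\psi(v)$ for arithmetic atoms, and $[r(\vec u)](v)\leftrightarrow[r(\vec x)](\vec u(v))$ for other atoms.
- $[\neg\psi]\leftrightarrow\neg[\psi]$ and $[\psi\wedge\chi]\leftrightarrow[\psi]\wedge[\chi]$.
- $[\psi](v,y)\to[\exists y\,\psi](v)$ and $[\exists y\,\psi](v)\to[\psi](v,\,f(q(\exists y\,\psi,v))-1)$.
- $[\psi](v)$ for $\psi\in\Theta$.

In $A_k(\Psi)$, interpret every sort by the numbers, arithmetic by itself, and $r$ by $[r(\vec x)]$. By induction on $\psi\in\Phi$, the translation of $\psi$ is equivalent to $[\psi]$. So the axioms from $\Theta$ hold, and the induction axioms translate to $\Sigma_k$ least number principles. Hence $A_k(\Psi)$ is inconsistent.

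*The ghost code.* Record all symbols. Add a register $\sigma$, holding a coded sequence of numbers, and a register $e_S$ of sort $S^*$ for each sort $S\ne\mathsf{nat}$ in $\Phi$. All of them have length $\mathit{now}$. The name $j$ of sort $S$ denotes $e_S[j]$. Let $\hat\psi(v)$ be $\psi$ with state symbols read from the logs and names read from the $e_S$.

If $\mathit{now}=q(\psi,v)$, the transition appends an answer to $\sigma$.

- The answer is $0$ if $\hat\psi(v)$ is false.
- If $\hat\psi(v)$ is true and $\psi$ is $\exists y\,\chi$, choose a witness. If it is a number $w$, the answer is $w+1$. Otherwise append the witness to the appropriate $e_S$ and answer $\mathit{now}+1$.
- In all other cases the answer is $1$.

If $\mathit{now}$ codes no query, the answer is $0$. Every $e_S$ that receives no witness receives an arbitrary element.

The invariant consists of $\mathrm{Log}$, the length conditions, and the following statement for each $\psi\in\Phi$ and each $v$ with $q=q(\psi,v)<\mathit{now}$. The entry $\sigma[q]$ is nonzero exactly when $\hat\psi(v)$ holds. If it is nonzero and $\psi$ is existential, then $\sigma[q]-1$ denotes a witness, and is below $\mathit{now}$ if it is a name.

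By locality, the times and names in $\hat\psi(v)$ are below $q$. Transitions do not change these entries of the logs and the $e_S$, so the invariant is inductive.

An instance of $\Psi$ that has a value under $\sigma$ involves only answered queries. It is true by the invariant: the first three groups are the clauses of the truth definition, and the last follows from $B$ and $\mathrm{Log}$. So $\sigma$ is consistent. ∎

### Proof of Lemma 4

We use induction on $k$. All arguments about finite sequences below take place in PA.

*Case $k=1$.* By pairing, the finitely many least number principles used follow from one universal axiom with a new function symbol $E$:
$$\delta(z,p)\ \to\ \delta(E(p),p)\wedge\mathrm{fst}(E(p))\le\mathrm{fst}(z).\tag{$*$}$$
Here $\delta$ is quantifier-free, and $z$ codes a number together with its existential witnesses. By Herbrand's theorem, some finite set of closed instances of the axioms is unsatisfiable. List all terms occurring in it, with subterms first. Let $E(u_1),\dots,E(u_m)$ be those headed by $E$, in this order.

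A *guess* is a tuple $\vec z\in(\mathbb N\cup\{\bot\})^m$. Given $\vec z$ and $\sigma$, evaluate the list from left to right, using $\sigma$ for $f$. The term $E(u_i)$ receives $z_j$, where $j\le i$ is least such that $u_j$ and $u_i$ have the same value, and $\bot$ is read as $0$. Stop when $f$ is needed outside $\sigma$. Let $l$ be the number of terms left unevaluated.

The guess is *sound* for $\sigma$ if, whenever $z_i\ne\bot$, the term $u_i$ has a value $p_i$ and $\delta(z_i,p_i)$ is true under $\sigma$. Put $\bot^\sharp=(1,0)$ and $z^\sharp=(0,\mathrm{fst}(z))$. Let $C(\sigma,\beta)$ say that, for some sound guess, $\beta$ is the tuple $(z_1^\sharp,\dots,z_m^\sharp,l)$, read as an ordinal below $\omega^{2m+1}$. The guess consisting of $\bot$ is always sound, which gives the first condition.

If $l>0$ and the missing value is $f(n)$, then $n+1$ is a deadline. The guess stays sound and $l$ decreases.

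If $l=0$, we show that $|\sigma|$ is a deadline. Let $\sigma$ be consistent. The evaluation respects equality and satisfies the instances of $\Psi$ and of the arithmetic axioms. So it falsifies an instance of $(*)$, with values $z$ and $p_i$. Let $j$ be least with $p_j=p_i$. Then $\delta(z,p_j)$ is true, and by soundness either $z_j=\bot$ or $\mathrm{fst}(z)<\mathrm{fst}(z_j)$. Replace $z_j$ by $z$ and all later entries by $\bot$. The terms before $E(u_j)$ keep their values, so the new guess is sound. Its tuple is lexicographically smaller.

*From $k$ to $k+1$.* Suppose that $A_{k+1}(\Psi)$ is inconsistent. By pairing, the innermost quantifier blocks of the formulas used in least number principles are instances of one formula $\exists y\,\delta(y,p)$ or of its negation. Let a new function symbol code the pair $(f(p),w(p))$. Let $\Psi'$ consist of $\Psi$ and
$$\delta(y,p)\to w(p)\ne0,\qquad w(p)\ne0\to\delta(w(p)-1,p).$$
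Then $\exists y\,\delta(y,p)$ is equivalent to $w(p)\neq0$, so $A_k(\Psi')$ is inconsistent. By induction, $\Psi'$ is $\alpha$-bounded by some $C'$, with $\alpha<\omega_{k+1}$. We show that $\Psi$ is $\omega^\alpha$-bounded.

For a sequence $\sigma$, define $\sigma^+$ of the same length by $\sigma^+[p]=(\sigma[p],w_p)$. If no $y$ makes $\delta(y,p)$ true under $\sigma$, put $w_p=0$. Otherwise take the shortest prefix of $\sigma$ under which some $y$ does, take the least such $y$, and put $w_p=y+1$. Two facts are immediate.

- If $\sigma$ is consistent for $\Psi$, then $\sigma^+$ is consistent for $\Psi'$.
- If $\rho$ extends $\sigma$, the first $|\sigma|$ entries of $\rho^+$ arise from $\sigma^+$ by changing some zero $w_p$ to nonzero values.

Let $Z(\pi)$ be the number of zero $w_p$ in a sequence $\pi$. A *stack* for $\sigma$ is a list $(\pi_i,\beta_i,N_i)_{i\le r}$ such that:

- each $\pi_i$ is a prefix of $\sigma^+$, with $\pi_0=\langle\rangle$ and $|\pi_{i+1}|=N_i$;
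- $\alpha\succ\beta_0\succ\dots\succ\beta_r$;
- $C'(\pi_i,\beta_i)$ holds, with deadline $N_i$.

Its *weight* is the following ordinal below $\omega^\alpha$:
$$\omega^{\beta_0}Z(\pi_1)+\dots+\omega^{\beta_{r-1}}Z(\pi_r)+\omega^{\beta_r}(N_r+1).$$
Let $C(\sigma,\beta)$ say that some stack for $\sigma$ has weight $\beta$. The empty sequence has a stack with $r=0$.

We claim that $\max(|\sigma|,N_r)$ is a deadline. Let $\rho$ be a consistent extension of that length. Let $i$ be largest such that $\pi_i$ is a prefix of $\rho^+$, and let $\pi$ be the prefix of $\rho^+$ of length $N_i$. It is consistent and extends $\pi_i$. So $C'(\pi,\beta')$ holds for some $\beta'\prec\beta_i$, with a deadline $N'$. Keep the entries up to $i$ and append $(\pi,\beta',N')$. This is a stack for $\rho$.

The coefficient of $\omega^{\beta_i}$ has decreased. If $i=r$, then $Z(\pi)<N_r+1$. If $i<r$, then $\pi\ne\pi_{i+1}$, so $Z(\pi)<Z(\pi_{i+1})$ by the second fact. Higher coefficients are unchanged, so the weight has decreased. ∎

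### Proof of Lemma 5

We may enlarge $\alpha$, so assume $\alpha=\omega^m$ if $k=1$ and $\alpha=\omega^{\omega^m}$ if $k=2$. Let $c$ be the code of $\alpha$. We first allow PA in the verification conditions.

*Slowing the descent.* Add registers $\rho,\beta,N,b,d$, with the following invariant:

- $\rho$ is a prefix of $\sigma$, and $C(\rho,\beta)$ holds with deadline $N$;
- $\beta\prec b\preceq\alpha$;
- as numbers, $b\le\mathit{now}+c$ and $\max(N,\beta)\le\mathit{now}+d$.

Initially $\rho=\langle\rangle$, $b=\alpha$ and $d=\max(N,\beta)$, with $\beta$ and $N$ given by Definition 3.

If $d>0$, a transition decrements $d$ and keeps the other four registers. If $d=0$, then $N\le|\sigma|$. Let $\rho'$ be the prefix of $\sigma$ of length $N$, which is consistent. Choose $\beta'\prec\beta$ with $C(\rho',\beta')$ and a deadline $N'$. Set $b'=\beta$ and $d'=\max(N',\beta')$.

The invariant is preserved. In every transition, either $b'\prec b$, or $b'=b$ and $d'<d$.

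*Expressing $b$.* We need a ranking $R_b$ that decreases if $b'\prec b$ and does not increase if $b'=b$. For $k\ge3$, take $\mathrm{Pos}(b,\prec_{\alpha+1})$. For $k=1$, take Lex of Pos applied to the $m+1$ coefficients of $b$.

For $k=2$, the exponents of $b$ are tuples $\vec y=(y_1,\dots,y_{m+1})$, ordered lexicographically. Let $\mathrm{co}(b,\vec y)$ be the coefficient at $\vec y$, and define
$$R^{m+1}=\mathrm{Cond}\Big(\mathrm{Pos}(\mathrm{co}(b,\vec y),<),\ \mathrm{co}(b,\vec y)>0\wedge\textstyle\bigwedge_i y_i\le\mathit{now}+c\Big),$$
$$R^{i-1}=\mathrm{DomLex}(R^i,y_i,<),\qquad R_b=R^0.$$
The non-minimal indices lie in $\{y: y\le\mathit{now}+c\}$. This set is inductively finite by the basic axioms alone.

Fix $y_1,\dots,y_i$, and compare the coefficients of $b$ and $b'$ on the tuples with this prefix. We claim that $R^i_\ge$ holds if they agree. We also claim that $R^i_>$ and $R^i_\ge$ hold if $b'$ has the smaller coefficient at the greatest tuple where they differ.

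For $i=m+1$ this holds because, under the invariant, the guard is equivalent to $\mathrm{co}(b,\vec y)>0$. For the step from $i$ to $i-1$, the case of agreement is immediate. Otherwise let $z$ be the $i$-th coordinate of the greatest differing tuple. Indices above $z$ satisfy $R^i_\ge$, the index $z$ satisfies both formulas, and $z$ excuses all smaller indices. This is what DomLex requires.

In every case, $R=\mathrm{Lex}(R_b,\mathrm{Pos}(d,<))$ decreases in every transition.

*Removing induction.* Let $\theta$ be the invariant so far. The verification conditions use only finitely many induction axioms of PA, for formulas $\chi_j$. Let $\mathrm{Ind}$ be their conjunction. Let $F(n)$ say that, for some $j$ and some parameters, $\chi_j$ holds at $0$, is preserved by successor, and fails at $n$. The basic axioms give
$$\neg\mathrm{Ind}\leftrightarrow\exists n\,F(n),\qquad\neg F(0),\qquad F(n+1)\to F(n).$$
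Add a register $\mathit{cnt}$, initialized to satisfy $F$ if possible and decremented whenever it is positive. Use the invariant $(\mathrm{Ind}\wedge\theta)\vee F(\mathit{cnt})$ and the ranking
$$\mathrm{Lex}\big(\mathrm{Cond}(R,\mathrm{Ind}),\ \mathrm{Pos}(\mathit{cnt},<)\big).$$
The sentence $\mathrm{Ind}$ is immutable. If it holds, the first component decreases. If it fails, the first component does not increase, $\mathit{cnt}$ decreases, and $F(\mathit{cnt})$ is preserved. All verification conditions now follow from $B$. ∎

### Proof of Theorem 1

If $I\Sigma_k(P)$ is inconsistent, apply Lemmas 3, 4 and 5.

Conversely, let $R$ and $\theta$ be a ranking proof of level $k$ for a ghost extension $Q$. We argue in $I\Sigma_k(P)$.

Let $\vec s$ be sequences that give the values of the registers at times $0,\dots,h$. Every symbol of $Q$ then has an explicit value at each time $t\le h$. Symbols of $P$ are read at time $\min(t,h)$, and registers are read from $\vec s$. Clocks have value $t$, and entry $u$ of a log is read at time $\min(u,t)$. Hence every first-order statement about these states is a local formula in $h$ and $\vec s$.

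Call $(h,\vec s)$ a *history* if the register conditions hold initially and in all steps up to $h$. By the form of these conditions, a history with $h=0$ exists, and every history can be prolonged by one step, one group of registers at a time. By the trace axioms, the states of a history form a finite trace of $Q$.

Induction on $t\le h$ shows that these states satisfy $\theta$, and that each inductively finite set is listed by a sequence. By the verification conditions and Lemma 1, prolonging a history decreases the value of $R$ at its last state. These values form a nonempty $\Sigma_1$ set without a least element, bounded below $\omega_{k+1}$. This contradicts Lemma 2. ∎

### Proof of Theorem 2

The proofs of (T1) and (T2) use only induction along the trace and least positions, so they can be carried out with full induction. Hence item 1 holds exactly when $\mathrm{PA}(T\times T_{\neg\varphi})$ is inconsistent. Theorem 1 now gives $1\Leftrightarrow4$, and $3\Rightarrow2$ is trivial.

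**Claim A.** *Let $Q$ arise from $P$ by a recording, register or prophecy step. If $\mathrm{PA}(Q)$ is inconsistent, so is $\mathrm{PA}(P)$.*

*Proof.* Clocks and logs are definable in $\mathrm{PA}(P)$, and so are timers, by (T2). For a register step, Theorem 1 gives a ghost proof of $Q$ of some level. This is also a ghost proof of $P$, and Theorem 1 applies again. ∎

Together with Theorem 1, this gives $2\Rightarrow1$.

*Snapshots.* Record all symbols of a system, and treat function symbols through their graphs. A *snapshot* is a family of state formulas $\tilde a(u,\vec x)$, one for each state symbol $a$. It must agree with the logs for $u<\mathit{now}$, and it must be unchanged by transitions from states that satisfy $\mathrm{Log}$. For a formula $\chi$ with time arguments, let $\tilde\chi$ be the result of reading it in the snapshot.

Given a derivation that uses finitely many least number principles, let $\mathrm{Good}(n)$ be the conjunction of the following statements.

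- The trace and graph axioms hold in the snapshot, as far as they mention only times below $n$.
- For each formula $\chi$ whose least number principle is used, and for all parameters: if $\tilde\chi$ holds of some number below $n$, then it holds of a least number.

The formula $\mathrm{Good}(n)$ is unchanged by transitions and downward closed in $n$. Also, $\forall n\,\mathrm{Good}(n)$ implies, for the snapshot, all axioms of the derivation outside $B$.

Moreover, $\mathrm{Log}\wedge\mathrm{Good}(\mathit{now})$ is inductive. The first statement follows from $\mathrm{Log}$. For the second, suppose $\tilde\chi$ holds of $\mathit{now}$. Either it holds of a smaller number, and the invariant applies, or $\mathit{now}$ is least.

**Claim B.** *If $\mathrm{PA}(P)$ is inconsistent, then $P$ has a prophecy proof as in item 3.*

*Proof.* Record all symbols. For each $a$, add the timer $t_a(u,\vec x)$ of $a(\vec x)\wedge\mathit{now}=u$. Let $\tilde a(u,\vec x)$ be $\hat a(u,\vec x)$ if $u<\mathit{now}$. Otherwise let it say that the timer is finite and $\mathit{now}+t_a(u,\vec x)=u$.

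This is a snapshot. For $u<\mathit{now}$, the log entry is kept. For $u=\mathit{now}$, the formula is equivalent to $a(\vec x)$, which is the log entry in the next state. For $u>\mathit{now}$, the timer is nonzero, so it stays infinite or decreases as the clock increases.

The refutation shows that $B$ entails $\exists n\,\neg\mathrm{Good}(n)$. Add a register $\mathit{cnt}$, initialized to such an $n$ and decremented whenever it is positive. The invariant
$$\mathrm{Log}\wedge\mathrm{Good}(\mathit{now})\wedge\neg\mathrm{Good}(\mathit{now}+\mathit{cnt})$$
implies $\mathit{cnt}>0$ and is inductive. So $\mathrm{Pos}(\mathit{cnt},<)$ decreases. ∎

This gives $1\Rightarrow3$. For $1\Rightarrow5$ we need a derived rule.

**Claim C.** *Let $\mathrm{Bad}_1(\vec x),\dots,\mathrm{Bad}_m(\vec x)$ be state formulas of a system with its tableau. Let $Q_i$ be its restriction to states where no $\mathrm{Bad}_j$ with $j<i$ holds of any tuple. Suppose that $Q_{m+1}$ has no initial state. Suppose that each $Q_i$ with $i\le m$ has an inductive invariant $J_i$ under which $\mathrm{Bad}_i(\vec x)$ is preserved by transitions and falsifies a fixed fairness constraint at a fixed subtuple of $\vec x$. If all this follows from $B$, there is an L2S proof.*

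*Proof.* Read each $\mathrm{Bad}_i$ as a temporal formula. Add the prophecy $\square\neg\mathrm{Bad}_i(\vec x)$, with relation $p_i$, and witnesses $\vec c_i$ for $\neg p_i$. The invariant says that, for some $i$, all of the following hold.

- (a) $J_i$ holds, and $p_j$ holds of all tuples for every $j<i$.
- (b) The tuple $\vec c_i$ lies in the footprint.
- (c) Either $\mathrm{Bad}_i(\vec c_i)$ holds, or else $\neg p_i(\vec c_i)$ holds, the mode is *waiting*, and $\vec c_i$ is pending for the constraint $p_i\vee\mathrm{Bad}_i$.
- (d) In mode *saved*, the tuple falsified by $\mathrm{Bad}_i(\vec c_i)$ is pending.

Initially some $p_i$ fails of some tuple, since otherwise the state would be initial in $Q_{m+1}$. The least such $i$ satisfies (a)–(d).

Each $p_j$ persists, so (a) keeps the run inside $Q_i$ and is preserved. Statement (b) is clearly preserved. While $\mathrm{Bad}_i(\vec c_i)$ is false, the tableau preserves $\neg p_i(\vec c_i)$, so the tuple stays pending and the monitor stays in *waiting*. Once $\mathrm{Bad}_i(\vec c_i)$ is true, it stays true. This gives (c).

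On entering *saved*, the falsified tuple becomes pending by (b), and it is never discharged. This gives (d), which excludes the error. ∎

*$1\Rightarrow5$.* Fix a refutation of $\mathrm{PA}(T)+\neg\varphi[0]$, and record all symbols of $T$. For each $a$, add the prophecy $\square(\mathit{now}=u\to a(\vec x))$, with relation $r_a(u,\vec x)$. Let $\tilde a$ be $\hat a$ for $u<\mathit{now}$ and $r_a$ otherwise. We apply Claim C to three groups of formulas, in order. The invariant is $\mathrm{Log}$, strengthened by $\mathrm{Good}(\mathit{now})$ for the last group.

*First group.* For each $a$, take
$$u\le\mathit{now}\ \wedge\ (\mathit{now}=u\to a(\vec x))\ \wedge\ \neg r_a(u,\vec x).$$
It falsifies the constraint of $r_a$, and the tableau preserves it. Once these formulas are excluded, $r_a(\mathit{now},\vec x)$ is equivalent to $a(\vec x)$. For $u>\mathit{now}$, the tableau keeps $r_a(u,\vec x)$ unchanged. So $\tilde a$ is a snapshot, and it agrees with the current state at $u=\mathit{now}$.

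*Second group.* Go through the subformulas $\square\psi(\vec x)$ of $\varphi$, innermost first, and let $r$ be the relation of the current one. Assume inductively that $\psi^\circ$ is equivalent to $\tilde\psi[\mathit{now}]$ once the earlier formulas are excluded. Take
$$r(\vec x)\wedge\mathit{now}\le u\wedge\neg\tilde\psi[u](\vec x)\qquad\text{and}\qquad\neg r(\vec x)\wedge\forall u\ge\mathit{now}\ \tilde\psi[u](\vec x).$$
The first formula falsifies the constraint $u<\mathit{now}$. It implies $\psi^\circ$, hence $u\ne\mathit{now}$, so it is preserved. The second implies $\psi^\circ\wedge\neg r$, so it falsifies the constraint of $r$ and is preserved. Excluding both makes $r$ equivalent to $\forall u\ge\mathit{now}\ \tilde\psi[u]$, which continues the induction.

*Third group.* Take $\neg\mathrm{Good}(n)$. It is preserved, and by $\mathrm{Good}(\mathit{now})$ it falsifies the constraint $n<\mathit{now}$.

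An initial state that avoids all three groups satisfies $\neg\tilde\varphi[0]$ and $\forall n\,\mathrm{Good}(n)$. This contradicts the refutation, so Claim C applies.

*$5\Rightarrow1$.* Let $Q$ be the ghost extension used, and argue in $\mathrm{PA}(Q)+\neg\varphi[0]$. Interpret each tableau relation by its temporal formula, and choose witnesses. Every fairness constraint then holds infinitely often at every tuple.

By induction on time, each footprint is listed by a sequence. By induction on these sequences, a fair segment starts at every time. So there is a definable sequence $t_0<t_1<\cdots$ such that $[0,t_0]$ and all $[t_l,t_{l+1}]$ are fair.

The restriction of a state to the footprint at $t_0$ is coded by a number below a fixed bound. By the pigeonhole principle, two of the $t_l$ have the same code. This is an abstract lasso.

The run of the monitor along it is definable from its endpoints. By induction the run satisfies the invariant, which contradicts its ending in an error. So $\mathrm{PA}(Q)$ proves $\varphi[0]$. Since $Q\times T_{\neg\varphi}$ is a ghost extension of $T\times T_{\neg\varphi}$, Claim A gives item 1. ∎

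### Proof of Theorem 3

Suppose $\varphi[0]$ follows from $\mathrm{PA}(T)$ and finitely many true $\Pi_2$ sentences. Merge them into one true sentence $\forall x\exists y\,\delta(x,y)$, with $\delta$ quantifier-free. Repeat the proof of $1\Rightarrow5$, adding the conjunct $\forall x<n\,\exists y\,\delta(x,y)$ to $\mathrm{Good}(n)$.

In every reachable state, $\mathit{now}$ is the value of a numeral, even when the sorts are uninterpreted. A finite set of basic axioms proves all true numerical instances of $\delta$. So the new conjunct of $\mathrm{Good}(\mathit{now})$ holds in all reachable states. The proof of Claim C applies with sets of reachable states in place of the $J_i$, and shows that there is no abstract lasso.

Conversely, suppose the reduction succeeds for a ghost extension $Q$. For each $l$, write down in relational form the sentences that describe a monitored run of length $l$ ending in an error. Use one copy of the state symbols for each position, and include the chosen finite part of $B$ and the equality axioms. These sentences are unsatisfiable, so they have a cut-free refutation. The statement $S$ that such a refutation exists for every $l$ is a true $\Pi_2$ sentence.

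Argue in $\mathrm{PA}(Q)+S+\neg\varphi[0]$. As in $5\Rightarrow1$, there is a definable monitored run of some length $l$ that ends in an error. Take a cut-free refutation for this $l$.

Up to renaming variables and choosing a position, each formula in the refutation is a subformula of one of finitely many fixed formulas. So one formula defines their truth in the run, under assignments given by sequences. Induction on the refutation shows that one of the refuted sentences is false in the run, a contradiction.

Hence $\mathrm{PA}(Q)+S$ proves $\varphi[0]$. Claim A, over the background theory $B\cup\{S\}$, removes the ghost extension. ∎

### Proof of Theorem 4

Put $P=T\times T_{\neg\varphi}$.

Suppose an extension $Q$ of $P$ has a ranking proof. Argue in $\mathsf{ACA}_0$, and take a countable trace that violates $\varphi$. Interpret sequence sorts by coded sequences, and expand the trace step by step to a trace of $Q$. Logs and timers are arithmetical in the earlier symbols. So are registers, if least witnesses are chosen, since their values up to any time form a finite sequence. A relational step iterates an arithmetical operator along $\mathbb N$, which is possible in $\mathsf{ACA}_0^+$.

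By Theorem 1, finitely many axioms of $\mathrm{PA}(Q)$ are contradictory. They all hold of the expanded trace. This proves $V$ in the respective theory.

For the converse, apply the construction of Lemma 3. Let $\Theta$ consist of the trace axioms of $P$, the basic axioms on timers and finite sorts, and the graph and equality axioms. This gives a specification $\Psi$ and a ghost extension $Q_0$.

Provably in $\mathsf{ACA}_0$, any $f$ that satisfies $\Psi$ yields a countable trace of $P$: take the interpretation from Lemma 3 modulo its equality relations. By (T1), this trace violates $\varphi$. So $V$ implies that no $f$ satisfies $\Psi$. On the other hand, $\mathrm{PA}(Q_0)$ proves that the union of the sequences $\sigma$ is such an $f$.

For part 1, suppose that $\mathrm{PA}(Q_0)$ has a model. Its numbers, with the sets definable from parameters, form a model of $\mathsf{ACA}_0$ in which $V$ fails. So if $\mathsf{ACA}_0$ proves $V$, then $\mathrm{PA}(Q_0)$ is inconsistent, and Claim B applies.

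For part 2, build a chain of extensions $Q_0,Q_1,\dots$. By dovetailing, treat every formula $\chi(x,t,X,\vec p)$ in the language of some $\mathrm{PA}(Q_i)$, where $X$ is a set variable. To treat it, add a snapshot as in Claim B. Then add an initially empty relation $H$ with the update
$$H'(x,\vec p)\leftrightarrow\tilde\chi(x,\mathit{now},H(\cdot,\vec p),\vec p).$$
The snapshot never changes and eventually agrees with each log entry. So, by induction, it describes the actual trace. The theory of the extended system therefore proves that $H$ at time $t$ is the $t$-th iterate of the operator defined by $\chi$.

In any model of $\bigcup_i\mathrm{PA}(Q_i)$, the definable sets are thus closed under iterating arithmetical operators. They form a model of $\mathsf{ACA}_0^+$ in which $V$ fails. So if $\mathsf{ACA}_0^+$ proves $V$, then by compactness some $\mathrm{PA}(Q_i)$ is inconsistent. Claim B gives a prophecy proof of $Q_i$, which is an unrestricted proof of $P$. ∎

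### Proof of Theorem 5

The height of $P$ is at most that of $P^+$. Indeed, assign to each reachable state of $P$ the least ordinal assigned to one of its reachable expansions in $Z$. Lifting a transition from that expansion shows that the assignment decreases. Part 1 now follows from Lemma 1.

For part 2, $\mathrm{PA}(P^+)$ is inconsistent, by Theorem 1 and Claim A or by Theorem 3. In the latter case we first add the true $\Pi_2$ sentences to $B$. By Theorem 1, some ghost extension of $P^+$ has a ranking proof of some level $k$. This extension simulates $P$, so part 1 applies. ∎

### Proof of Corollary 1

Each program has an ordinal measure that decreases in every step. We check that if a state has measure $\mu$ and $\xi<\mu$, then some successor has measure at least $\xi$. By transfinite induction, every decreasing assignment is then at least the measure.

- For LexArray, use $o(c)$ and act on the lowest nonzero cell. If that cell is $c[0]$, the measure drops by one. Otherwise the successors are cofinal in $o(c)$.
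- For ForkArray, use $W$ and act on an array $c$ of least $o(c)$, in its lowest nonzero cell. If $o(c)=0$, removing the array lowers $W$ by one. If $o(c)=\eta+1$, forking replaces $\omega^{\eta+1}$ by $\omega^\eta\cdot j$ for any $j\ge1$. If $o(c)$ is a limit, the new exponents are cofinal in it.
- For Hydra, use the measure of [14]: a tree with subtrees $t_i$ has $o(t)=\bigoplus_i\omega^{o(t_i)}$. Remove the leaf reached by always descending to a subtree of least measure. By induction on the tree, this lowers a successor measure by one and gives successors cofinal in a limit measure.

The measures range over ordinals cofinal in $\omega^\omega$, $\omega^{\omega^\omega}$ and $\varepsilon_0$ respectively. This gives the heights, and Theorem 5 gives all the negative claims.

For the positive claims, code each configuration by one number. The measures are primitive recursive, and PA proves that they decrease. By Lemma 2, $I\Sigma_2(\mathrm{LexArray})$ and $I\Sigma_3(\mathrm{ForkArray})$ are inconsistent, so Theorems 1 and 2 apply.

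Finally, $\mathsf{ACA}_0^+$ proves that $\varepsilon_X$ is well-ordered whenever $X$ is [13]. In particular it proves that $\varepsilon_0$ is well-ordered, and hence that Hydra terminates. Theorem 4 gives an unrestricted proof. ∎
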